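\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rs}{\mathbb{R}_{*}^{N}}
\newcommand{\W}{W_{\{a,b\}}^{1,(\infty ,p)}(\Rs)}
\newcommand{\Wt}{\widetilde{W}_{\{a,b\}}^{1,(\infty ,p)}}
\newcommand{\Lc}{L^{r}(\R^{N};|x|^{c}dx)}

\begin{document}
\title[A short proof of Rabier's embedding theorem]{A short proof of Rabier's embedding theorem for Sobolev spaces with a weighted supremum norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rabier determined the parameters for which the conditions $|x|^{a}u\in L^{\infty }$ and $|x|^{b/p}\nabla u\in L^{p}$ on $\R^{N}\setminus \{0\}$ define a space continuously embedded in $\Lc$. He also showed that each such embedding comes from a multiplicative inequality.

We give a short proof of the whole theorem. The inequality is proved for the difference $u(x)-u(\lambda x)$, with $\lambda =2$ or $\frac12$, and $u$ is then recovered by summing a geometric series. The only result quoted is the Sobolev--Poincar\'e inequality on one fixed annulus. The argument also covers the exponents $0<r<1$ in every dimension.
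\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $N\geq 1$ and $\Rs:=\R^{N}\setminus \{0\}$. For $d\in \R$ and $0<s<\infty$, we write $\|u\|_{d,s}:=\|\,|x|^{d/s}u\|_{s}$ for the (quasi) norm of $L^{s}(\R^{N};|x|^{d}dx)$, the origin having measure $0$. Given $a,b\in \R$ and $1\leq p<\infty$, Rabier \cite{Ra2} introduced the space
\[
\W:=\{u\in L_{loc}^{1}(\Rs):|x|^{a}u\in L^{\infty }(\R^{N}),\ \|\nabla u\|_{b,p}<\infty \},
\]
normed by $\|\,|x|^{a}u\|_{\infty }+\|\nabla u\|_{b,p}$, and found all its continuous embeddings into the spaces $\Lc$ with $1\le r<\infty$. His result is the counterpart, for a supremum norm, of the inequalities of Caffarelli, Kohn and Nirenberg \cite{CKN} and of their extension \cite{Ra1} to functions without compact support. Our purpose is to give it a simple proof.

The statement involves the Sobolev exponent $p^{*}$, equal to $\frac{Np}{N-p}$ if $p<N$ and to $\infty$ otherwise, and the numbers
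\[
c^{0}:=ar-N,\qquad c^{1}:=\frac{r(b-p+N)}{p}-N,\qquad \theta _{c}:=\frac{c-c^{0}}{c^{1}-c^{0}},
\]
the last one being defined when $c^{0}\neq c^{1}$.

\begin{theorem}\label{main}
Let $a,b,c\in \R$, $1\leq p<\infty$ and $0<r<\infty$. The continuous embedding $\W\hookrightarrow \Lc$ holds if and only if $a\neq 0$ and the parameters fall into one of the following cases:
\begin{enumerate}
\item[(i)] $a(b-p+N)\geq 0$, $c$ is strictly between $c^{0}$ and $c^{1}$, and $\theta _{c}r\leq p^{*}$.
\item[(ii)] $a(b-p+N)<0$, $c$ is strictly between $c^{0}$ and $-N$, and $\theta _{c}r\leq p^{*}$.
\item[(iii)] $a(b-p+N)>0$, $c=c^{1}$ and $p\leq r\leq p^{*}$.
\item[(iv)] $c=c^{0}=c^{1}$ and $r>p^{*}$ (so that $p<N$).
\end{enumerate}
In each case, there is a constant $C>0$ such that
\begin{equation}\label{mult}
\|u\|_{c,r}\leq C\|\nabla u\|_{b,p}^{\theta }\,\|\,|x|^{a}u\|_{\infty }^{1-\theta },\qquad \forall u\in \W,
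\end{equation}
where
\begin{equation}\label{theta}
\theta :=\theta _{c}\ \text{ if }c^{0}\neq c^{1},\qquad \theta :=\min \{1,p^{*}/r\}\ \text{ if }c^{0}=c^{1}.
\end{equation}
\end{theorem}

This is the main theorem of \cite{Ra2}, without the restriction $r\geq 1$ imposed there when $N>1$. In that paper, the sign of $a(b-p+N)$ is described by the positions of $ap-N$ and $b-p$ relative to $-N$, and \eqref{mult} is stated as three inequalities, in parts (v) to (vii). The embedding into the space defined by the (quasi) norm $\|u\|_{c,r}+\|\nabla u\|_{b,p}$, also recorded there, is an immediate consequence.

The original proof of the sufficiency treats the ranges $r=p$, $r<p$, $p<r\leq p^{*}$ and $r>p^{*}$ in turn. It draws on three theorems of \cite{Ra1}, together with the Kelvin transform, a nonlinear symmetrization, a weighted Hardy inequality and the chain rule for powers of $|u|$. The necessity also uses \cite{Ra1}, for the failure of a Hardy inequality when $r<p$. None of these is needed below.

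The idea is to work with
\[
w(x):=u(x)-u(\lambda x),\qquad \lambda \in \{2,\tfrac12\},
\]
instead of $u$. The function $w$ inherits the supremum bound of $u$. As it does not see constants, it also satisfies a weighted Sobolev inequality for \emph{every} value of $b$, which $u$ does not. A pointwise inequality interpolates between these two bounds, and the formula $u(x)=\sum_{j\geq 0}w(\lambda ^{j}x)$ transfers the result to $u$. The signs of the parameters matter only in this last step, where they make a geometric series converge.

Several ingredients have a history. Summing an unweighted inequality over dyadic annuli goes back to \cite{CKN}, where it is applied to functions with vanishing spherical means and the radial part is handled separately. The method closest to ours is that of Nguyen and Squassina \cite{NS1}, \cite{NS2}, who consider compactly supported functions and an $L^{q}$ norm with $q<\infty$. They use a Gagliardo--Nirenberg inequality on each annulus, control the averages of $u$ over consecutive annuli by a recursion, and reach the remaining parameters by a further interpolation. Our geometric series is a pointwise form of their recursion, and a similar telescoping underlies Marchaud's classical inequality for moduli of smoothness. The splitting in Lemma \ref{interp} is of a kind that is standard in real interpolation. What we add is the observation that the interpolation can be carried out on $w$, globally and before the summation. Then no sequence of averages, no local interpolation inequality and no approximation of $u$ is required, and all the parameters are treated together.

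The necessity is proved in Section \ref{necessity}. Section \ref{background} contains two inequalities, from which the sufficiency is derived in Section \ref{sufficiency}. Section \ref{radial}, which is not part of the proof of Theorem \ref{main}, applies the same argument when only the radial derivative is controlled.

We close this introduction with the notation used in the proofs. Set
\[
\beta :=\frac{b-p+N}{p},\qquad \gamma :=\frac{c+N}{r},
\]
so that
\begin{equation}\label{dict}
c-c^{0}=r(\gamma -a),\qquad c-c^{1}=r(\gamma -\beta ),\qquad \theta _{c}=\frac{\gamma -a}{\beta -a}.
\end{equation}

\begin{lemma}\label{abc}
The conditions on the parameters in Theorem \ref{main} hold if and only if the following three do:
\begin{enumerate}
\item[(A)] $a\gamma >0$.
\item[(B)] Either $\gamma$ is strictly between $a$ and $\beta$, or $\gamma =\beta$ and $r\geq p$.
\item[(C)] If $a\neq \beta$, then $\theta _{c}r\leq p^{*}$.
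\end{enumerate}
\end{lemma}

\begin{proof}
Both sets of conditions require $a\neq 0$, which we assume. By \eqref{dict}, $\gamma$ is strictly between $a$ and $\beta$ in cases (i) and (ii). For such $\gamma$, (A) is automatic if $a\beta \geq 0$, and means that $\gamma$ is strictly between $a$ and $0$ if $a\beta <0$. Thus, (i) and (ii) correspond to the first alternative in (B).

If $\gamma =\beta$, then (A) reads $a\beta >0$, and (C) says that $r\leq p^{*}$ or $a=\beta$. Thus, the second alternative in (B) corresponds to (iii) when $r\leq p^{*}$ and to (iv) when $r>p^{*}$.
\end{proof}

Let $d\mu :=|x|^{-N}dx$ and, for $\kappa \in \R$ and $0<s\leq \infty$, let
\[
[v]_{\kappa ,s}:=\|\,|x|^{\kappa }v\|_{L^{s}(\mu )}.
\]
The three quantities in \eqref{mult} are
\[
\|u\|_{c,r}=[u]_{\gamma ,r},\qquad \|\nabla u\|_{b,p}=[\nabla u]_{\beta +1,p},\qquad \|\,|x|^{a}u\|_{\infty }=[u]_{a,\infty }.
\]
Since $\mu$ is invariant under dilations,
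\begin{equation}\label{dil}
[v(t\,\cdot )]_{\kappa ,s}=t^{-\kappa }[v]_{\kappa ,s},\qquad t>0.
\end{equation}
We denote by $\sigma _{N}$ the measure of the unit sphere $\mathbb{S}^{N-1}$, with $\sigma _{1}=2$. The letter $C$ stands for positive constants that depend only on $N$, on the exponents and on fixed auxiliary functions.

\section{Necessity}\label{necessity}

One family of test functions suffices for each of (A), (B) and (C). All three are variants of those in \cite{CKN} and \cite[Section 2]{Ra2}.

\begin{theorem}\label{nec}
If $\W\hookrightarrow \Lc$, then \textup{(A)}, \textup{(B)} and \textup{(C)} hold.
\end{theorem}

\begin{proof}
The hypothesis is that
\begin{equation}\label{add}
[u]_{\gamma ,r}\leq C\left( [u]_{a,\infty }+[\nabla u]_{\beta +1,p}\right) ,\qquad \forall u\in \W.
\end{equation}
Fix $\zeta \in C_{0}^{\infty }(\R^{N})$, supported in the unit ball and equal to $1$ near $0$.

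(A) If $a\geq 0$, then $\zeta \in \W$, and $[\zeta ]_{\gamma ,r}<\infty$ forces $\gamma >0$. If $a\leq 0$, then $1-\zeta \in \W$, and $[1-\zeta ]_{\gamma ,r}<\infty$ forces $\gamma <0$. Hence, $a\neq 0$ and $a\gamma >0$.

(B) Fix $\phi \in C_{0}^{\infty }(1,2)$, $\phi \neq 0$. For $L\in \R$ with $|L|\geq 1$, let
\[
u(x):=|x|^{-\gamma }\phi (L^{-1}\ln |x|).
\]
Then, $[u]_{\gamma ,r}^{r}=\sigma _{N}|L|\,\|\phi \|_{r}^{r}$ and $|u|+|x||\nabla u|\leq C|x|^{-\gamma }$. Also, $u$ is supported in the shell $\{x:|x|=e^{Lt},\ 1<t<2\}$, whose $\mu$-measure is $\sigma _{N}|L|$. By \eqref{add},
\[
|L|^{1/r}\leq C\max_{1\leq t\leq 2}e^{(a-\gamma )Lt}+C|L|^{1/p}\max_{1\leq t\leq 2}e^{(\beta -\gamma )Lt}.
\]
If $\gamma \neq \beta$, let $|L|\to \infty$ with $(\beta -\gamma )L<0$. The last term tends to $0$, so the preceding one is unbounded and $(a-\gamma )L>0$. Thus, $\gamma$ is strictly between $a$ and $\beta$. If $\gamma =\beta$, let $|L|\to \infty$ with $(a-\gamma )L\leq 0$. Then, $|L|^{1/r}\leq C|L|^{1/p}$ and so $r\geq p$.

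(C) We may assume $a\neq \beta$ and $p<N$. For $|x_{0}|=R>0$ and $0<\varepsilon \leq \frac12$, let $u(x):=\zeta \left( \frac{x-x_{0}}{\varepsilon R}\right)$. On the support of $u$ we have $\frac{R}{2}\leq |x|\leq \frac{3R}{2}$. Since $\frac{N}{p}-1=\frac{N}{p^{*}}$, \eqref{add} gives
\[
R^{\gamma }\varepsilon ^{N/r}\leq C\left( R^{a}+R^{\beta }\varepsilon ^{N/p^{*}}\right) .
\]
Choose $R$ so that $R^{\beta -a}=\varepsilon ^{-N/p^{*}}$ and divide by $R^{a}$. As $\gamma -a=\theta _{c}(\beta -a)$, we get $\varepsilon ^{N/r-N\theta _{c}/p^{*}}\leq C$. Letting $\varepsilon \to 0$ yields $\theta _{c}r\leq p^{*}$.
\end{proof}

\section{Background}\label{background}

\subsection{The Sobolev--Poincar\'e inequality}

Let $\Omega :=\{x\in \R^{N}:\frac12<|x|<4\}$. This set is connected if $N\geq 2$ and consists of two intervals if $N=1$. For $v\in W^{1,p}(\Omega )$, let $\bar{v}$ be the function equal, on each component of $\Omega$, to the mean of $v$ over that component. If $p\leq s\leq p^{*}$ and $s<\infty$, then
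\begin{equation}\label{SP}
\|v-\bar{v}\|_{L^{s}(\Omega )}\leq C\|\nabla v\|_{L^{p}(\Omega )}.
\end{equation}
This is the Sobolev embedding theorem \cite[Theorem 4.12]{AF} combined with Poincar\'e's inequality \cite[Section 5.8.1]{Ev}, on each component.

\subsection{An interpolation inequality}

The next lemma involves no derivatives.

\begin{lemma}\label{interp}
Let $0<\theta \leq 1$, $\gamma =\theta \beta +(1-\theta )a$ and $s:=\max \{p,\theta r\}$. If $\theta r<p$, assume also that $\theta <1$ and $a\neq \beta$. Then,
\[
[w]_{\gamma ,r}\leq C[w]_{\beta ,s}^{\theta }[w]_{a,\infty }^{1-\theta }
\]
for every measurable $w$ such that $[w]_{\beta ,s}$ and $[w]_{a,\infty }$ are finite.
\end{lemma}

\begin{proof}
We may assume that $P:=[w]_{\beta ,s}$ and $Q:=[w]_{a,\infty }$ are positive. Set
\[
f:=\frac{|x|^{\beta }|w|}{P},\qquad g:=\frac{|x|^{a}|w|}{Q},\qquad h:=\frac{|x|^{\gamma }|w|}{P^{\theta }Q^{1-\theta }}=f^{\theta }g^{1-\theta }.
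\]
Then, $\int f^{s}d\mu =1$ and $g\leq 1$ a.e., so that $h\leq f^{\theta }$. We must show that $\int h^{r}d\mu \leq C$. If $\theta r\geq p$, this follows from $h^{r}\leq f^{\theta r}=f^{s}$.

If $\theta r<p=s$, let $y:=\frac{Q}{P}|x|^{\beta -a}$. Then, $f=yg$ and hence $h=y^{\theta }g=y^{\theta -1}f$. Where $f\geq 1$, we have $h^{r}\leq f^{\theta r}\leq f^{s}$. Where $f<1$, we have $h\leq \min \{y^{\theta },y^{\theta -1}\}$. Therefore,
\[
h^{r}\leq f^{s}+\min \{y^{\theta r},y^{(\theta -1)r}\}\quad \text{a.e.}
\]
Integrate the last term in spherical coordinates, with $y$ as the radial variable, to get
\[
\int h^{r}d\mu \leq 1+\frac{\sigma _{N}}{|\beta -a|}\int_{0}^{\infty }\min \{y^{\theta r},y^{(\theta -1)r}\}\frac{dy}{y}=1+\frac{\sigma _{N}}{|\beta -a|\,\theta (1-\theta )r}.\qedhere
\]
\end{proof}

\section{The embedding theorem}\label{sufficiency}

In this section, $a\neq 0$. We set $\lambda :=2$ if $a>0$ and $\lambda :=\frac12$ if $a<0$, so that $\lambda ^{a}>1$. Given a function $u$ on $\Rs$, we write
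\[
w(x):=u(x)-u(\lambda x).
\]
By \eqref{dil},
\begin{equation}\label{sup}
[w]_{a,\infty }\leq 2[u]_{a,\infty }.
\end{equation}

\begin{lemma}\label{tele}
If $a\gamma >0$, then $[u]_{\gamma ,r}\leq C[w]_{\gamma ,r}$ for every measurable $u$ with $[u]_{a,\infty }<\infty$.
\end{lemma}

\begin{proof}
For a.e.\ $x$, we have $|u(\lambda ^{n}x)|\leq \lambda ^{-na}|x|^{-a}[u]_{a,\infty }\to 0$ as $n\to \infty$. Consequently,
\[
u(x)=\sum_{j=0}^{\infty }w(\lambda ^{j}x)\quad \text{a.e.}
\]
With $m:=\min \{1,r\}$, the functional $[\,\cdot \,]_{\gamma ,r}^{m}$ is countably subadditive. By \eqref{dil},
\[
[u]_{\gamma ,r}^{m}\leq \sum_{j=0}^{\infty }\lambda ^{-j\gamma m}[w]_{\gamma ,r}^{m},
\]
and $\sum_{j}\lambda ^{-j\gamma m}<\infty$ because $\gamma$ has the sign of $a$.
\end{proof}

\begin{lemma}\label{diff}
If $p\leq s\leq p^{*}$ and $s<\infty$, then $[w]_{\beta ,s}\leq C[\nabla u]_{\beta +1,p}$ for every $u\in \W$.
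\end{lemma}

\begin{proof}
Since $u$ is bounded on $\Omega$, it belongs to $W^{1,p}(\Omega )$. Let $E:=\{x:1\leq |x|<2\}$. If $x\in E$, then $x$ and $\lambda x$ lie in the same component of $\Omega$, so that $w(x)=(u-\bar{u})(x)-(u-\bar{u})(\lambda x)$. By \eqref{SP},
\[
\|w\|_{L^{s}(E)}\leq C\|\nabla u\|_{L^{p}(\Omega )}.
\]
On $\Omega$, the measures $dx$ and $d\mu$ are comparable and $|x|$ is comparable to $1$. Thus, the case $k=0$ of
\begin{equation}\label{loc}
\|\,|x|^{\beta }w\|_{L^{s}(2^{k}E;\mu )}\leq C\|\,|x|^{\beta +1}\nabla u\|_{L^{p}(2^{k}\Omega ;\mu )},\qquad k\in \mathbb{Z},
\end{equation}
holds. The general case, with the same $C$, follows by applying it to $2^{k\beta }u(2^{k}\cdot )$.

The sets $2^{k}E$ partition $\Rs$, so the $\ell ^{s}(\mathbb{Z})$ norm of the left-hand side of \eqref{loc} is $[w]_{\beta ,s}$. No point lies in more than three of the sets $2^{k}\Omega$, so the $\ell ^{p}(\mathbb{Z})$ norm of the right-hand side is at most $C[\nabla u]_{\beta +1,p}$. Since $s\geq p$, the $\ell ^{s}$ norm is bounded by the $\ell ^{p}$ norm, and the lemma follows.
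\end{proof}

\begin{theorem}\label{suff}
If \textup{(A)}, \textup{(B)} and \textup{(C)} hold, then so does \eqref{mult}, with $\theta$ given by \eqref{theta}. In particular, $\W\hookrightarrow \Lc$.
\end{theorem}

\begin{proof}
By (B), (C) and \eqref{theta},
\[
0<\theta \leq 1,\qquad \gamma =\theta \beta +(1-\theta )a,\qquad \theta r\leq p^{*}.
\]
Hence, $s:=\max \{p,\theta r\}$ is admissible in Lemma \ref{diff}. If $\gamma =\beta$, then $\theta r=\min \{r,p^{*}\}\geq p$. Otherwise, $\gamma$ is strictly between $a$ and $\beta$, so that $\theta <1$ and $a\neq \beta$. In either case, Lemma \ref{interp} applies.

Let $u\in \W$. By Lemma \ref{tele}, then Lemma \ref{interp}, and finally Lemma \ref{diff} and \eqref{sup},
\begin{equation}\label{chain}
[u]_{\gamma ,r}\leq C[w]_{\gamma ,r}\leq C[w]_{\beta ,s}^{\theta }[w]_{a,\infty }^{1-\theta }\leq C[\nabla u]_{\beta +1,p}^{\theta }[u]_{a,\infty }^{1-\theta }.
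\end{equation}
This is \eqref{mult}. The embedding follows from $X^{\theta }Y^{1-\theta }\leq X+Y$ for $X,Y\geq 0$.
\end{proof}

Lemma \ref{abc} and Theorems \ref{nec} and \ref{suff} together prove Theorem \ref{main}.

\section{An application}\label{radial}

Let $\partial _{\rho }u:=\frac{x}{|x|}\cdot \nabla u$, and let $\Wt$ be the larger space obtained when $\nabla u$ is replaced by $\partial _{\rho }u$ in the definition and in the norm of $\W$. The two spaces coincide if $N=1$. For $1\leq r\leq p$, it is shown in \cite[Sections 4 and 5]{Ra2} that they have the same embeddings. Some embeddings of $\Wt$ with $r>p$ also appear in the course of \cite[Section 6]{Ra2}. Our argument gives the exact range for every $r$.

\begin{theorem}\label{rad}
If $N\geq 2$, Theorem \ref{main} remains true when $\W$, $\nabla u$ and $p^{*}$ are replaced by $\Wt$, $\partial _{\rho }u$ and $p$, respectively, and the parenthetical remark in \textup{(iv)} is omitted.
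\end{theorem}

\begin{proof}
Lemma \ref{abc} is unaffected when $p^{*}$ is replaced by $p$. In the proof of Theorem \ref{suff} we now have $s=p$, so \eqref{chain} gives the sufficiency once we know that $[w]_{\beta ,p}\leq C[\partial _{\rho }u]_{\beta +1,p}$ for $u\in \Wt$. For $\varphi \in C_{0}^{\infty }(\Rs)$, the definition of the distributional derivative gives
\[
\frac{d}{dt}\int u(tx)\varphi (x)dx=\int |x|(\partial _{\rho }u)(tx)\varphi (x)dx,\qquad t>0.
\]
Hence, $w(x)=-\int_{1}^{\lambda }|x|(\partial _{\rho }u)(tx)dt$ a.e. By Minkowski's integral inequality and \eqref{dil},
\[
[w]_{\beta ,p}\leq \left| \int_{1}^{\lambda }t^{-\beta -1}dt\right| [\partial _{\rho }u]_{\beta +1,p}.
\]

Conversely, suppose that the embedding holds. Since $\W\hookrightarrow \Wt$, Theorem \ref{nec} gives (A) and (B). If $a\neq \beta$, take $u(x):=\phi (|x|/R)\chi _{S}(x/|x|)$, where $\phi \in C_{0}^{\infty }(1,2)$ is fixed and nonzero, $R>0$, and $S\subset \mathbb{S}^{N-1}$ is a cap of small measure $\varepsilon$. Then,
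\[
R^{\gamma }\varepsilon ^{1/r}\leq C\left( R^{a}+R^{\beta }\varepsilon ^{1/p}\right) .
\]
Choosing $R^{\beta -a}=\varepsilon ^{-1/p}$ and letting $\varepsilon \to 0$ yields $\theta _{c}r\leq p$.
\end{proof}

\end{document}
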